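\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lead}{\operatorname{in}}
\newcommand{\st}[2]{\langle #1\rangle_{#2}}
\newcommand{\C}{\mathbb{C}}

\title{Coincident root loci with two roots of arbitrary multiplicities and Jack and Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\bf Abstract.} For all $a\ge b\ge2$ and $n\ge a+b$ we construct a basis of the ideal of symmetric polynomials in $n$ variables that vanish on two disjoint $t$-diagonals of lengths $a$ and $b$. It is described by Macdonald polynomials at the two specializations $t^aq=1$ and $t^bq=1$. At $t=1$ we obtain a basis and the Hilbert--Poincar\'e series for the ideal of the coincident root locus $(a,b,1^{n-a-b})$. The case $a=b=2$ is due to Kasatani, Miwa, Sergeev and Veselov. We also treat additive shifts and non-integral multiplicities, and show that the extension property behind the construction fails for three multiple roots.}

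\section{Introduction}

The problem of finding the conditions under which the roots of a polynomial of degree $n$ have prescribed multiplicities $\mu=(\mu_1,\mu_2,\dots)$ goes back to Sylvester and Cayley \cite{Cay}. In terms of the roots, it asks for the ideal $I_\mu$ of symmetric polynomials that vanish when the variables coincide in groups of sizes $\mu_1,\mu_2,\dots$. Replacing each group by a geometric progression with ratio $t$ gives a second ideal $J_\mu$.

For one multiple root, the Hilbert--Poincar\'e series was found by Feigin and Stoyanovsky \cite{FS}. Bases of $I_\mu$ and $J_\mu$ formed by Jack and Macdonald polynomials were found by Feigin, Jimbo, Miwa and Mukhin \cite{FJMM1,FJMM2}. Kasatani, Miwa, Sergeev and Veselov \cite{KMSV} then solved the problem for two double roots and asked about other partitions.

Most later progress concerns partitions with at most two distinct parts, where Cherednik algebras or deformed Calogero--Moser operators are available. Kasatani \cite{K} introduced the ideals for several diagonals of equal length, and his conjecture on their structure was proved in \cite{En,ES}. The characters computed by Etingof, Gorsky and Losev \cite{EGL} cover $\mu=(a^k,1^s)$ with $s<a$. Sergeev and Veselov \cite{SV} treated two multiplicities with generic ratio, and the ideal for $\mu=(a^k)$ is studied in \cite{RSWY}. For three distinct parts much less is known. Brookner, Corwin, Etingof and Sam \cite{BCES} showed that the locus is not Cohen--Macaulay unless the largest part is the sum of the other two. Etingof and Rains \cite{ER} computed the series for $(b+1,b^k,1^s)$ with generic $b$.

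Here we solve the problem for {\it every} partition $\mu=(a,b,1^{n-a-b})$, $a\ge b\ge 2$. Write $I_n(a,b)$ and $J_n(a,b)$ for its two ideals, and $I_n(a)$ for the ideal of one root of multiplicity $a$. Let $\ch W=\sum_D(\dim W_D)v^D$. Our bases give
\begin{equation}\label{char}
\ch I_n(a,b)=\ch J_n(a,b)=\ch I_n(a)+\frac1{1-v}\sum_\lambda v^{|\lambda|}.
\end{equation}
The sum is over the partitions with at most $n-a$ parts, all at least $2$, such that $\lambda_i-\lambda_{i+b-1}\ge2$ whenever both parts exist, and
\[
\lambda'_3+\lambda'_4\ge2(n-a-b+1)\quad\text{or}\quad\lambda'_3\ge n-2b+1 .
\]

As in \cite{KMSV}, we match an upper estimate with a construction. Their construction uses the symmetry relation for Macdonald polynomials at a single value of $q$, which is tied to a single multiplicity. We use instead the Gordon filtration of \cite{FS}, in its form with geometric progressions (see \cite{FHHSY}). The main new step is to show that the obstructions to extending a polynomial along this filtration can be tested in codimension two, and that they vanish there.

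Section 2 contains the statement of the main theorem, Section 3 the upper estimate and Section 4 the construction. Sections 5 and 6 deal with $t=1$ and with additive shifts. In Section 7 we derive further character formulas and discuss three multiple roots.

\section{Zero condition on two diagonals and admissible partitions}

Fix $a\ge b\ge2$ and $n\ge a+b$, and put $d=a-b$. Until Section 5, either $t$ is an indeterminate and $K=\C(t)$, or $t\in\C^\times$ is not a root of unity and $K=\C$. Let $\Lambda_n=K[x_1,\dots,x_n]^{\mathfrak S_n}$. A {\it string} of length $k$ is a sequence
\[
\st yk=(y,ty,\dots,t^{k-1}y).
\]
We also write $z[i,j)=\st{t^iz}{j-i}$. Let $J_n(k)\subset\Lambda_n$ be the ideal defined by $f(\st yk,x_{k+1},\dots,x_n)=0$, with $J_n(k)=\Lambda_n$ for $k>n$. Let $J_n(a,b)$ be the ideal defined by
\[
f(\st za,\st yb,x_{a+b+1},\dots,x_n)=0 .
\]
Clearly $J_n(a)\subset J_n(a,b)\subset J_n(a+b)$.

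Let $\pi_m$ be the set of partitions $\lambda_1\ge\dots\ge\lambda_m\ge0$. Call $\lambda\in\pi_m$ {\it $k$-sparse} if $\lambda_i-\lambda_{i+k-1}\ge2$ for $1\le i\le m-k+1$. Recall that the Macdonald polynomial $P_\lambda(x;q,t)$ is the monomial symmetric function of $\lambda$ plus terms lower in the dominance order.

\begin{thm}[\cite{FJMM2}]\label{one}
Let $k\ge2$. For $k$-sparse $\lambda\in\pi_m$ the polynomials $P^{(k)}_\lambda=P_\lambda(x_1,\dots,x_m;t^{-k},t)$ are well defined, and they form a basis of $J_m(k)$.
\end{thm}

This is stated in \cite{FJMM2} over $\C(t)$, and our numerical values of $t$ follow. Indeed, the denominators of $P_\lambda$ divide products of binomials $1-q^it^j$, so $P^{(k)}_\lambda$ has poles only at $0$ and at roots of unity. Moreover, $\ch J_m(k)$ does not depend on $t$, by Proposition \ref{gordon} below.

\begin{defn}
A partition $\lambda\in\pi_m$ is {\it admissible} if $m\le n-a$, $\lambda_m\ge2$, $\lambda$ is $b$-sparse, and at least one of the following holds:
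\[
\text{(A)}\quad\lambda'_3+\lambda'_4\ge2(n-a-b+1),\qquad\qquad
\text{(B)}\quad\lambda'_3\ge n-2b+1 .
\]
\end{defn}

Either condition forces $m>n-a-b$. We shall always relate the integers $m,N,L$ by
\[
N=n-m,\qquad L=a+b-N,
\]
so that $a\le N<a+b$ and $1\le L\le m$. Let $u_i$ be the number of parts equal to $i$. For a partition in $\pi_m$ with all parts at least $2$, the conditions become
\begin{equation}\label{AB}
\text{(A)}\quad 2u_2+u_3\le2L-2,\qquad\qquad\text{(B)}\quad u_2\le L-d-1 .
\end{equation}

Our main result is the following.

\begin{thm}\label{main}
For every admissible $\lambda\in\pi_m$ and every $r\ge0$ there is a homogeneous polynomial $\bar P_{\lambda,r}\in J_n(a,b)\cap J_n(N+1)$ of degree $|\lambda|+r$ such that
\[
\bar P_{\lambda,r}(\st zN,x_1,\dots,x_m)=z^rP^{(b)}_\lambda(x_1,\dots,x_m)+O(z^{r+1}).
\]
Any choice of these polynomials, together with the $P^{(a)}_\kappa$ for $a$-sparse $\kappa\in\pi_n$, is a basis of $J_n(a,b)$.
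\end{thm}

\begin{remark}
By triangularity, $\bar P_{\lambda,r}$ becomes unique under the following normalization. It contains no $x^\kappa$ with $\kappa$ $a$-sparse. Also, $\bar P_{\lambda,r}(\st z{n-m'},x)$ contains no $z^{r'}x^{\tau}$ with $\tau\in\pi_{m'}$ admissible and $(m',r')>(m,r)$ lexicographically. The proof produces these polynomials by a finite recursion. It does not give a closed formula such as the one found in \cite{KMSV} for their basis of $J_n(2,2)$.

Some restriction on $t$ is necessary: at $t=-1$ the ideal $J_4(2,2)$ contains $x_1+\dots+x_4$.
\end{remark}

\section{An upper estimate for the ideal $J_n(a,b)$}

Let $W$ be a graded subspace with $J_n(a)\subset W\subset J_n(a+b)$. Denote by $\lead_{N,r}W$ the space of those $g\in\Lambda_m$ for which some $f\in W\cap J_n(N+1)$ satisfies $f(\st zN,x)=z^rg(x)+O(z^{r+1})$. Filtering first by the ideals $J_n(N)$ and then by the order in $z$ gives
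\begin{equation}\label{filt}
\ch W=\ch J_n(a)+\sum_{N=a}^{a+b-1}\sum_{r\ge0}v^r\ch\lead_{N,r}W .
\end{equation}
Let $U_N$ be the span of the $P^{(b)}_\lambda$ with $\lambda\in\pi_m$ admissible. By Theorem \ref{one}, it suffices for Theorem \ref{main} to prove
\begin{equation}\label{goal}
\lead_{N,r}J_n(a,b)=U_N\qquad(a\le N<a+b,\ r\ge0).
\end{equation}
In this section we prove the inclusion $\subset$.

Let $G_N\subset K[z]\otimes\Lambda_m$ be the ideal of polynomials that vanish whenever $(\st zN,x)$ contains either a string of length $N+1$ or disjoint strings of lengths $a$ and $b$. It contains $f(\st zN,x)$ for all $f\in J_n(a,b)\cap J_n(N+1)$. Put
\[
S(k)=\{b,\dots,k-a\}\cup\{a,\dots,k-b\},
\]
\[
Z(N,c)=\{0,\dots,c-1\}\cup\{N+1,\dots,N+c\}.
\]
Thus $j\in S(k)$ means that one of $j,k-j$ is at least $a$ and the other is at least $b$.

\begin{lem}\label{order}
Let $F=z^rg+O(z^{r+1})$ belong to $G_N$. Then $g\in J_m(b)$. Moreover, for $1\le c\le m$ and $i=\max(c-L+1,0)$,
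\begin{equation}\label{ord}
g(\st yc,x_{c+1},\dots,x_m)\ \text{ is divisible by }\ y^{2c+i+\min(i,d)}.
\end{equation}
\end{lem}

\begin{proof}
Since $N\ge a$, we have $g\in J_m(b)$. So we may assume $c<b$. Put $y=t^{j-c}z$, so that $\st yc=z[j-c,j)$. If $j\in Z(N,c)$, this string and $z[0,N)$ together contain a string of length $N+1$. If $j\in S(N+c)$, then $c<j<N$, and the two strings can be regrouped as $z[0,j)$ and $z[j-c,N)$, of lengths $j$ and $N+c-j$. In both cases $F$ vanishes. Hence $F(z,\st yc,x_{c+1},\dots)$ is divisible by
\[
2c+|S(N+c)|=2c+i+\min(i,d)
\]
distinct forms $t^cy-t^jz$. Now divide by $z^r$ and put $z=0$.
\end{proof}

\begin{lem}\label{mono}
Let $1\le L\le m$ and $0\le d\le\infty$, and allow also $t=1$. Suppose that $g\in\Lambda_m$ satisfies \eqref{ord} for all $c$. Then the exponents of each monomial of $g$ are at least $2$ and satisfy one of the conditions \eqref{AB}.
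\end{lem}

\begin{proof}
The case $c=1$ gives $g=(x_1\cdots x_m)^2h$. The case $c=L$ shows:

(i) no monomial of $h$ has $L$ or more exponents equal to $0$.

\noindent We prove by induction on $i$, for $1\le i\le\min(d,L)$:

(ii) no monomial of $h$ has at least $L-i$ exponents equal to $0$ and at least $2i-1$ exponents equal to $1$.

Put $c=L+i-1$. If $c>m$ there is nothing to prove. Otherwise, by \eqref{ord}, the coefficient of $y^{2i-1}$ in $h(\st yc,x_{c+1},\dots)$ is zero. Fix the exponents of $x_{c+1},\dots,x_m$, and consider an exponent vector of $x_1,\dots,x_c$ with sum $2i-1$. If it has $e_0$ zeros and $e_1$ ones, then
\[
e_0\ge c-(2i-1)=L-i,\qquad 2e_0+e_1\ge2c-(2i-1)=2L-1 .
\]
If $e_0>L-i$, the monomial is absent by (i) or by induction. The remaining vectors are the permutations of $(0^{L-i},1^{2i-1})$, and they have a common coefficient in $h$. Their total contribution is this coefficient times the elementary symmetric function of degree $2i-1$ in $1,t,\dots,t^{c-1}$. The latter is a power of $t$ times a Gaussian binomial coefficient, so it is nonzero. This proves (ii).

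A monomial of $g$ violating both conditions has $u_2\ge L-d$ and $2u_2+u_3\ge2L-1$. It is excluded by (i) if $u_2\ge L$, and by (ii) with $i=L-u_2$ otherwise.
\end{proof}

\begin{prop}\label{upper}
If $g\in J_m(b)$ satisfies \eqref{ord} for all $c$, then $g\in U_N$. In particular, $\lead_{N,r}J_n(a,b)\subset U_N$.
\end{prop}

\begin{proof}
Expand $g$ in the basis $P^{(b)}_\lambda$. Each dominance-maximal $\lambda$ in the expansion is the exponent of a monomial of $g$, so it has the property in Lemma \ref{mono}. This property passes to lower partitions in $\pi_m$, because
\[
u_2=\sum_i\max(3-\lambda_i,0),\qquad 2u_2+u_3=\sum_i\max(4-\lambda_i,0)
\]
are sums of convex functions of the parts. So all $\lambda$ in the expansion are admissible.
\end{proof}

\section{Construction of the polynomials $\bar P_{\lambda,r}$}

For a partition $\nu=(\nu_1,\dots,\nu_l)$ of $n$ with positive parts and for $f\in\Lambda_n$, put
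\[
f_\nu=f(\st{y_1}{\nu_1},\dots,\st{y_l}{\nu_l}).
\]
It belongs to the ring $R_\nu$ of polynomials in $y_1,\dots,y_l$ that are invariant under permutations of strings of equal length. We have $\ch R_\nu=1/(v)_\nu$, where $(v)_\nu=\prod_i(v)_{u_i(\nu)}$ and $(v)_k=\prod_{j=1}^k(1-v^j)$.

Borrowing Zelevinsky's term, we call $z[i,j)$ and $z[i',j')$ {\it linked} if $i<i'\le j<j'$. Their entries can then be regrouped into the {\it union} $z[i,j')$ and the possibly empty {\it intersection} $z[i',j)$. Strings of lengths $\nu_i\ge\nu_j$ are linked for exactly $2\nu_j$ values of $y_j/y_i$. We call the resulting hyperplanes in $K^l$ the {\it walls} of $\nu$.

On a wall $H$, regrouping identifies $f_\nu|_H$ with a restriction of $f_{\nu^H}$ for a partition $\nu^H>\nu$. Here and below, partitions of $n$ are ordered lexicographically. The product $\Delta_\nu$ of the equations of all walls lies in $R_\nu$ and has degree $w(\nu)=2\sum_i(i-1)\nu_i$. The Gordon filtration is
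\[
\Gamma_\nu=\{f\in\Lambda_n:\ f_{\tau}=0\text{ for all }\tau>\nu\}.
\]
We include the proof of the following standard fact.

\begin{prop}\label{gordon}
The map $f\mapsto f_\nu$ sends $\Gamma_\nu$ onto $\Delta_\nu R_\nu$.
\end{prop}

\begin{proof}
For $f\in\Gamma_\nu$ the polynomial $f_\nu$ vanishes on all walls, so the image lies in $\Delta_\nu R_\nu$. The characters of the images add up to $1/(v)_n$. Hence all these inclusions are equalities, by Hall's identity
\[
\sum_{|\nu|=n}\frac{v^{w(\nu)}}{(v)_\nu}=\frac1{(v)_n}.
\]
(This is the Hall--Littlewood expansion $h_n=\sum_\nu v^{w(\nu)/2}P_\nu(x;v)$ at $x=(1,v,v^2,\dots)$; see \cite[Chapter III]{Mac}.)
\end{proof}

Suppose now that $\nu_1\ge a$. Call $\nu$ {\it null} if $\nu_1\ge a+b$ or $\nu_2\ge b$, and {\it active} otherwise. Then $f\in J_n(a,b)$ if and only if $f_\nu=0$ for all null $\nu$.

An active partition has the form $\nu=(N,\sigma)$ with $a\le N<a+b$ and $\sigma_1<b$. We rename its variables, so that it has a {\it long} string $\st zN$ and {\it short} strings $\st{y_i}{\sigma_i}$. The {\it cores} of a long string $z[i,j)$ are
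\begin{equation}\label{core}
z[j-a,i+b)\quad\text{and}\quad z[j-b,i+a).
\end{equation}
If $a=b$ they coincide and are counted once. Let $\gamma\in\{1,2\}$ be the number of cores.

Let $\tilde S(k)$ be $S(k)$ if $a=b$, and the multiset union of $\{b,\dots,k-a\}$ and $\{a,\dots,k-b\}$ if $a>b$. It is invariant under $j\mapsto k-j$. Define
\[
E_{N,c}(z,y)=\prod_{j\in\tilde S(N+c)}(t^cy-t^jz),\qquad E_\nu=\prod_iE_{N,\sigma_i}(z,y_i).
\]
At a point with nonzero coordinates, the number of vanishing factors of $E_\nu$ equals the number of {\it incidences}, that is, of pairs formed by a short string and a core contained in it. If a short string $z[i,j)$ contains a core of $z[0,N)$, then
\begin{equation}\label{inside}
0<i\le N-b,\qquad b\le j<N .
\end{equation}
Such a string is not linked with the long one, so $E_\nu$ and $\Delta_\nu$ are coprime.

\begin{defn}
A polynomial $f$ is {\it correct at} a null $\nu$ if $f_\nu=0$, and correct at an active $\nu$ if $E_\nu$ divides $f_\nu$.
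\end{defn}

We shall make a polynomial correct at one partition after another. The next lemma is what allows this to be done without raising the degree.

\begin{lem}\label{two}
Let $N\ge a$, $1\le c<b$ and $k=N+c\ge a+b$. Let $f\in\Lambda_k$, and suppose that $E_{k-e,e}(z,y)$ divides $f(\st z{k-e},\st ye)$ for $0\le e<c$. Then $f(\st zN,\st yc)$ lies in the ideal $(\Delta_{(N,c)},E_{N,c})$ of $K[z,y]$.
\end{lem}

\begin{proof}
We may take $f$ homogeneous of degree $D$. Write it as a polynomial in the power sums $p_1,\dots,p_k$ and substitute
\[
p_i=\frac{X^i+Y^i-X^iY^i-t^{ki}}{1-t^i}.
\]
The result $\Phi(X,Y)$ is symmetric in $X,Y$ and has degree at most $D$ in each. Comparing power sums gives
\[
\Phi(t^j,Y)=f(\st{t^j}{k-j},\st Yj)\qquad(0\le j\le k).
\]
Let $\varepsilon(Y)=\prod_{j\in\tilde S(k)}(Y-t^j)$, and let $M$ be the space of its multiples of degree at most $D$. Put $T=\{t^j:j\in Z(N,c)\}$. The polynomial $\varepsilon$ has no zero in $T$. Both $E_{k-e,e}(t^e,Y)$ and $E_{k-e,e}(Y,t^{k-e})$ are nonzero scalar multiples of $\varepsilon(Y)$. So the hypothesis gives $\Phi(\eta,\cdot)\in M$ for all $\eta\in T$.

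We claim that $\Phi(t^c,\cdot)$ agrees on $T$ with some $\phi\in M$. If $\dim M\ge|T|$, this follows by interpolation. Otherwise the restriction of $M$ to $T$ is injective. There are then constants $c_\eta$ with $\psi(t^c)=\sum_{\eta\in T}c_\eta\psi(\eta)$ for all $\psi\in M$. By the symmetry of $\Phi$ we may take $\psi=\Phi(\cdot,\zeta)$ for any $\zeta\in T$. Hence $\phi=\sum_\eta c_\eta\Phi(\eta,\cdot)$ has the required property.

Thus $\Phi(t^c,Y)$ is a multiple of $\varepsilon(Y)$ plus a multiple of $\prod_{\eta\in T}(Y-\eta)$, both of degree at most $D$. Substitute $Y=t^cy/z$ and multiply by $(t^{-c}z)^D$.
\end{proof}

\begin{prop}\label{correct}
Let $\nu_1\ge a$, and let a homogeneous $f\in\Lambda_n$ be correct at all $\tau>\nu$. Then there is $h\in\Gamma_\nu$, homogeneous of the same degree, such that $f-h$ is correct at $\nu$.
\end{prop}

\begin{proof}
First let $\nu$ be null. By Proposition \ref{gordon} it suffices to show that $f_\nu$ vanishes on every wall $H$. This is clear if $\nu^H$ is null. If $\nu^H=(N,\sigma)$ is active, then $\nu_1<a+b$, so $\nu_2\ge b$. As $\nu^H$ has only one part $\ge b$, the wall $H$ links the first two strings of $\nu$. On $H$ these are $z[0,j)$ and $z[j-c,N)$, where $c=\nu_1+\nu_2-N>0$ and $j\in S(N+c)$. Their intersection $z[j-c,j)$ therefore contains a core. So $E_{\nu^H}$ vanishes there, and $f_\nu|_H=0$.

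Now let $\nu=(N,\sigma)$ be active. It suffices to prove
\begin{equation}\label{CI}
f_\nu\in(\Delta_\nu,E_\nu)\subset K[z,y_1,y_2,\dots].
\end{equation}
Indeed, by averaging, the two coefficients can be taken homogeneous and in $R_\nu$. Proposition \ref{gordon} then removes the multiple of $\Delta_\nu$.

We may assume $E_\nu\ne1$. The ideal in \eqref{CI} is then a complete intersection of height two, so it has no embedded primes. It is therefore enough to prove \eqref{CI} after localizing at each minimal prime $\mathfrak p$. Such a prime is generated by a linear factor of $\Delta_\nu$ and a linear factor of $E_\nu$. Let the latter involve $z$ and the variable $y$ of a short string $A$ of length $c$. Then $k=N+c\ge a+b$.

\medskip
{\it Case 1: $\mathfrak p=(z,y)$.} Substitute the other short strings into $f$ and expand in monomials in their variables. Each coefficient lies in $\Lambda_k$. It satisfies the hypothesis of Lemma \ref{two}, because replacing $(N,c)$ by $(k-e,e)$ with $e<c$ increases $\nu$. Hence $f_\nu\in(\Delta_{(N,c)},E_{N,c})$. The other factors of $\Delta_\nu$ and $E_\nu$ are units at $\mathfrak p$, so this case is done.

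\medskip
For every other $\mathfrak p$, a generic point $\xi$ of its zero set has nonzero coordinates. At $\xi$ the string $A$ contains a core. Let $\rho$ be the number of incidences at $\xi$. For a wall $H\ni\xi$, the zero set of $\mathfrak p$ is a hyperplane in $H$. Write $\operatorname{ord}_H$ for the order of vanishing along it of a polynomial restricted to $H$. We have $\operatorname{ord}_HE_\nu=\rho$. Let $\ell_H$ be the equation of $H$. Then, locally at $\mathfrak p$,
\begin{equation}\label{DVR}
F\in(\ell_H,E_\nu)\iff\operatorname{ord}_HF\ge\rho .
\end{equation}

We claim that, if $\nu^H$ is active, regrouping along $H$ does not decrease the number of incidences at $\xi$. If $H$ links two short strings, a core contained in one of them lies in their union, and a core contained in both also lies in their intersection. If $H$ links a short string with the long one, that short string contains no core, by \eqref{inside}. The long string grows, so its cores shrink by \eqref{core}, and all incidences persist. This proves the claim. Since $f$ is correct at $\nu^H$, whether null or active, we obtain
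\begin{equation}\label{rho}
\operatorname{ord}_Hf_\nu\ge\rho .
\end{equation}

{\it Case 2: exactly one wall passes through $\xi$.} Then \eqref{DVR} and \eqref{rho} give \eqref{CI} at $\mathfrak p$.

\medskip
{\it Case 3: several walls pass through $\xi$.} Then $\mathfrak p$ fixes the relative positions of exactly three strings: the long one, $A=z[i,j)$, and another short string $B=z[i',j')$. Since $A$ is not linked with the long string, there are exactly two walls through $\xi$. One of them, $H$, links $B$ with the long string. The other, $H'$, links $B$ with $A$. By \eqref{inside}, one of the following holds:
\[
0<i<i'\le j<N<j',\qquad\text{or}\qquad i'<0<i\le j'<j<N .
\]
Let $B_0$ be the intersection of $B$ with the long string, namely $z[i',N)$ or $z[0,j')$ respectively. In both cases $B_0$ is linked with $A$. Their union is $z[i,N)$ or $z[0,j)$, which has length at least $b$ by \eqref{inside}.

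The union of $A$ and $B$ is longer still. So $\nu^{H'}$ is null, and $f_\nu=\ell_{H'}F$ for a polynomial $F$.

Next we show that $\operatorname{ord}_Hf_\nu\ge\rho+1$. This is clear if $\nu^H$ is null. If $\nu^H$ is active, its wall linking $A$ with $B_0$ leads to a null partition. Hence $f_{\nu^H}$ is divisible by the product of $E_{\nu^H}$ and the equation of this wall. That equation supplies one vanishing factor beyond the $\rho$ factors counted in \eqref{rho}.

Therefore $\operatorname{ord}_HF\ge\rho$. By \eqref{DVR}, locally $f_\nu\in(\ell_H\ell_{H'},E_\nu)=(\Delta_\nu,E_\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be the space of polynomials that are correct at all $\nu$ with $\nu_1\ge a$. Then $J_n(a)\subset C\subset J_n(a,b)$.

Let $\nu$ be active. By Proposition \ref{gordon}, each homogeneous element of $\Delta_\nu E_\nu R_\nu$ equals $f_\nu$ for some homogeneous $f\in\Gamma_\nu$. Apply Proposition \ref{correct} to the smaller partitions with first part $\ge a$, in decreasing order. This moves $f$ into $C$ without changing $f_\tau$ for $\tau\ge\nu$. Thus $C\cap\Gamma_\nu$ maps onto $\Delta_\nu E_\nu R_\nu$. Summing over the active $\nu$ with $\nu_1=N$, we get
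\begin{equation}\label{chC}
\sum_{r\ge0}v^r\ch\lead_{N,r}C=\frac{\chi_N}{1-v},\qquad
\chi_N=\sum_{|\sigma|=m,\ \sigma_1<b}\frac{v^{w(\sigma)+\sum_i\omega(\sigma_i)}}{(v)_\sigma},
\end{equation}
where $\omega(c)=2c+\gamma\max(c-L+1,0)$.

Let $V_N$ be the space of those $g\in J_m(b)$ for which $y^{\omega(c)}$ divides $g(\st yc,x_{c+1},\dots)$ for all $c$. For $f\in C\cap J_n(N+1)$ and $c<b$, the polynomial $f(\st zN,\st yc,\dots)$ is divisible by $\Delta_{(N,c)}E_{N,c}$, which has degree $\omega(c)$. Hence $\lead_{N,r}C\subset V_N$. On the other hand, the Gordon filtration of $\Lambda_m$ maps $V_N\cap\Gamma_\sigma$ into $\Delta_\sigma\prod_iy_i^{\omega(\sigma_i)}R_\sigma$, and to zero if $\sigma_1\ge b$. So $\ch V_N\le\chi_N$ coefficientwise. Comparison with \eqref{chC} gives
\begin{equation}\label{CV}
\lead_{N,r}C=V_N\quad\text{for all }r,\qquad\ch V_N=\chi_N .
\end{equation}

Let $\lambda\in\pi_m$ be admissible. In each monomial of $P^{(b)}_\lambda$, the sum of any $c$ exponents is at least the sum of the $c$ smallest parts of $\lambda$. This in turn is at least
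\[
\max(2c,\ 3c-u_2,\ 4c-2u_2-u_3).
\]
By \eqref{AB}, this bound is at least $\omega(c)$ if $a>b$ and (A) holds, and also if $a=b$ and (B) holds. In these cases $P^{(b)}_\lambda\in V_N\subset\lead_{N,r}J_n(a,b)$.

If $a=b$, then (A) implies (B). So only the case $a>b$ with (B) remains. Here $\lambda$ is also admissible for the pair $(b,b)$, and $J_n(b,b)\subset J_n(a,b)$. The case already proved gives $P^{(b)}_\lambda\in\lead_{N,r}J_n(a,b)$ again. Together with Proposition \ref{upper}, this proves \eqref{goal}.
\end{proof}

\section{The ideal $I_n(a,b)$ and Jack polynomials}

Now let $t=1$ and $K=\C$, and write $I$ in place of $J$. Let $P^{(k)}_\lambda$ denote the Jack polynomial with parameter $\alpha=-k$ in the notation of \cite{Mac}. With these changes Theorem \ref{one} remains true \cite{FJMM1}, and hence so does the first assertion of Proposition \ref{upper}.

\begin{thm}\label{jack}
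Theorem \ref{main} holds for $I_n(a,b)$, with Jack polynomials in place of Macdonald polynomials. In particular, formula \eqref{char} holds.
\end{thm}

\begin{proof}
In each degree, $J_n(a,b)$ over $\C(t)$ is the kernel of a matrix with entries in $\C[t]$, and $I_n(a,b)$ is the kernel of its value at $t=1$. Hence $\ch I_n(a,b)\ge\ch J_n(a,b)$. By \eqref{filt} and Theorem \ref{main}, it remains to show $\lead_{N,r}I_n(a,b)\subset U_N$.

Let $f\in I_n(a,b)\cap I_n(N+1)$ satisfy $f(\st zN,x)=z^rg+O(z^{r+1})$. Both ideals are stable under $\partial=\sum_i\partial/\partial x_i$. Replacing $f$ by $\partial^rf/r!$, we may assume $g=f(\st0N,x)$. Clearly $g\in I_m(b)$, so it is enough to check \eqref{ord} for $c<b$.

We let the size of a cluster vary (compare the multiplicity argument in \cite{AD}). Write $f$ in terms of power sums and substitute
\begin{equation}\label{subst}
p_e=jy^e+x_{c+1}^e+\dots+x_m^e .
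\end{equation}
The coefficient of $y^D$ in the result is a polynomial in $j$ of degree at most $D$. For integers $0\le j\le N+c$ the result equals $f(\st0{N+c-j},\st yj,x_{c+1},\dots,x_m)$. It vanishes for $j\in Z(N,c)\cup S(N+c)$. So the coefficient of $y^D$ is identically zero when $D<2c+|S(N+c)|$. Taking $j=c$ gives \eqref{ord}.
\end{proof}

\section{The ideal $I^*_n(a,b)$ and additive shifts}

Fix $\hbar\in\C$. Define $I^*_n(a,b)$ in the same way as $J_n(a,b)$, but with the progressions $(y,y+\hbar,y+2\hbar,\dots)$ as strings. The case $a=b=2$, $\hbar=1/2$ is treated in \cite{KMSV} by interpolation Jack polynomials.

\begin{thm}
Each element of the basis in Theorem \ref{jack} is the top homogeneous component of an element of $I^*_n(a,b)$. Any choice of such elements is a basis of $I^*_n(a,b)$.
\end{thm}

\begin{proof}
The top component of an element of $I^*_n(a,b)$ lies in $I_n(a,b)$. So it suffices to prove $\dim I_n^*(a,b)_{\le D}\ge\dim I_n(a,b)_{\le D}$ for all $D$. Over $\C(t)$, consider the ideal whose strings are formed by iterating $y\mapsto ty+\hbar$. Translating all variables by $\hbar/(t-1)$ identifies it with $J_n(a,b)$ and preserves the filtration by degree. By \eqref{char}, its part of degree $\le D$ has dimension $\dim I_n(a,b)_{\le D}$. The defining linear conditions are polynomial in $t$, and at $t=1$ they define $I^*_n(a,b)$. The dimension of a kernel cannot drop under specialization.
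\end{proof}

\section{Corollaries and discussion}

We begin with a fermionic form of \eqref{char}.

\begin{cor}
If $a=b$ or $2a\ge3b-1$, then, with $\chi_N$ as in \eqref{chC},
\[
\ch I_n(a,b)=\ch I_n(a)+\frac1{1-v}\sum_{N=a}^{a+b-1}\chi_N .
\]
\end{cor}

\begin{proof}
A partition that satisfies (B) but not (A) has $u_2+u_3\ge L+d\ge2d+1$. If $2d+1\ge b$, it is not $b$-sparse. So under either hypothesis the proof of Theorem \ref{main} gives $U_N\subset V_N$. By \eqref{goal} and \eqref{CV}, $U_N=V_N$ and $\ch U_N=\chi_N$.
\end{proof}

For $b=2$ the corollary applies to every $a$. With $k=n-a$ it reads
\[
\ch I_n(a,2)=\ch I_n(a)+\frac{v^{k(k+1)}}{(v)_1(v)_k}+\frac{v^{(k-1)(k+\gamma)}}{(v)_1(v)_{k-1}} .
\]
Here $\gamma=2$ for $a>2$. For $a=2$ we have $\gamma=1$, and this is the formula of \cite{KMSV}.

Next we allow non-integral multiplicities.

\begin{thm}\label{weights}
Let $s\ge0$, and let $\alpha,\beta\in\C$ be such that none of $\alpha,\beta,\alpha+\beta$ is an integer. Put $d=|\alpha-\beta|$ if $\alpha-\beta\in\mathbb Z$, and $d=\infty$ otherwise. The algebra generated by the polynomials $\alpha y^e+\beta z^e+x_1^e+\dots+x_s^e$, $e\ge1$, has character $\sum_\kappa v^{|\kappa|}$, summed over all partitions with
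\[
\kappa_3+\kappa_4\le2s+1,\qquad\kappa_3\le s+d .
\]
\end{thm}

\begin{proof}
Let $I\subset\C[p_1,p_2,\dots]$ be the ideal of relations among the generators. Let $\mathcal A$ be the set of partitions without parts equal to $1$ for which $\lambda'_3+\lambda'_4\ge2s+2$ or $\lambda'_3>s+d$. Adding parts equal to $1$ and conjugating, we see that the claim is
\[
\ch I=\frac1{1-v}\sum_{\lambda\in\mathcal A}v^{|\lambda|}.
\]

Fix a degree $D$. By Theorem \ref{jack}, this equality holds in degree $D$ for the integer weights $a\ge b>D$ with $a-b=d$, or with $a-b>D$ if $d=\infty$. Indeed, $I_n(a)$ is then zero in degree $D$, and sparseness and $m\le n-a$ are automatic. These pairs are Zariski dense in the line $\alpha-\beta=d$, or in the plane. Semicontinuity gives the inequality $\ge$.

For the converse put $n=\alpha+\beta+s$. Let $f_m$ be the image of $f$ under $p_e\mapsto(n-m)z^e+x_1^e+\dots+x_m^e$. If $0\ne f\in I$, then $f_s=0$, while $f_m\ne0$ for large $m$. Suppose that $f_{m-1}=0$ and $f_m=z^rg+O(z^{r+1})$, where $L=m-s\ge1$. Applying the derivation $p_e\mapsto ep_{e-1}$ with $p_0=n$, we reduce to $r=0$ as before.

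For $1\le c\le m$, the substitution \eqref{subst} kills $f$ when $j\in Z(n-m,c)$, because $f_{m-1}=0$. It also kills $f$ when $j-\alpha$ or $j-\beta$ lies in $\{0,\dots,c-L\}$, because $f\in I$. By the hypotheses on $\alpha$ and $\beta$, these are $2c+i+\min(i,d)$ distinct values, where $i=\max(c-L+1,0)$. So \eqref{ord} holds. By Lemma \ref{mono}, $g$ is a combination of the monomial symmetric functions indexed by the partitions in $\mathcal A$ with $m$ parts. Summing over $m$ and $r$ gives the inequality $\le$.
\end{proof}

For example, let $\mu_1>\mu_2>\mu_3>0$ with $\mu_1\ne\mu_2+\mu_3$. Taking $s=1$, $\alpha=\mu_2/\mu_1$ and $\beta=\mu_3/\mu_1$, we find
\begin{equation}\label{three}
\ch\bigl(\Lambda_{|\mu|}/I_{(\mu_1,\mu_2,\mu_3)}\bigr)=\frac{1+v^4+v^5+v^6+v^7+v^8+v^9-v^{12}}{(1-v)(1-v^2)(1-v^3)} .
\end{equation}
This agrees with the terms up to $v^9$ obtained by computer in \cite[Proposition 5.10]{BCES}.

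Finally we turn to general $\mu$. Lemma \ref{order}, Proposition \ref{upper} and \eqref{goal} show that, for two multiple roots, the restriction map
\begin{equation}\label{ext}
J_\mu\cap J_n(N+1)\longrightarrow G_N
\end{equation}
is onto. In other words, the evident zeros are the only obstruction to extending a polynomial from a string of length $N$. The ideal $G_N$ is defined in the same way for any $\mu$, but this extension property does not persist.

\begin{prop}
Let $\mu=(5,4,3)$ and $K=\C(t)$. Then \eqref{ext} fails to be onto for at least one of $N=10$, $N=11$.
\end{prop}

\begin{proof}
Here $m=12-N\le2$. Suppose that $(\st zN,x)$ splits into strings of lengths $5,4,3$ and contains no string of length $N+1$. Each of the three strings meets $\st zN$, so $z\ne0$ and each lies inside $\st zN$. They cover it in a chain, with two overlaps of total length $m$, and $x$ consists of these overlaps.

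If one overlap is empty, $x$ is determined by the string at the other end of the chain. This gives $3+3$ possibilities. For $m=2$ there are $6$ more, with both overlaps of length one. So, up to the order of the $x_i$, these points lie on at most $6m$ lines through the origin.

Hence $G_N$ contains the product of $\prod_i(x_i-t^{-1}z)(x_i-t^Nz)$ with any element of $K[z]\otimes\Lambda_m$ vanishing on these lines. In degree $10$ this gives dimension at least $9-6=3$ for $G_{11}$ and at least $16-12=4$ for $G_{10}$. If both maps were onto, $J_\mu$ would have dimension at least $7$ in degree $10$. By \eqref{three}, $I_\mu$ has dimension $42-36=6$ in that degree. This contradicts $\ch J_\mu\le\ch I_\mu$.
\end{proof}

Thus arbitrary partitions require more than the method of this paper. We do not obtain a basis for general $\mu$, and we do not know whether $\ch I_\mu=\ch J_\mu$ always holds.

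\end{document}
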